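\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\let\epsilon\varepsilon
\newcommand{\nat}{\mathbb N}
\newcommand{\rat}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\val}{\mathit{val}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\intercal}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\dist}[1]{\lVert #1\rVert_{\Z}}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}

\title{Expected Stopping Time:\\ Undecidability and the Complexity of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the expected stopping-time problem, a Markov chain or a Markov decision process (MDP) collects rewards until a random time, whose distribution is chosen by an adversary and has a prescribed mean~$T$. Chatterjee and Doyen proved that the exact problem for Markov chains is inter-reducible with the Positivity problem, so that it is Positivity-hard for MDPs. They also approximated the value in exponential time for Markov chains and in exponential space for MDPs. We show that the exact problem for MDPs is undecidable, even if a single vertex offers a choice. We then determine the complexity of approximation, which they left open: it is NP-complete for Markov chains and PSPACE-complete for MDPs. Both lower bounds hold if $T=1$, and they also hold if the largest absolute weight $W$ and the additive error $\epsilon$ are constant. In contrast, the value of every MDP can be approximated in time polynomial in the input length and in $WT/\epsilon$.
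\end{abstract}

\section{Introduction}

\noindent\emph{Planning with an uncertain horizon.}
Finite-horizon planning asks for a strategy that maximizes the expected total reward of an MDP over $T$ steps. Often only the average duration of the process is known. Chatterjee and Doyen~\cite{CD19,CD24} model this situation by an adversary who picks any distribution of the stopping time with mean~$T$. The adversary knows the strategy but does not observe the execution. The \emph{value} is the best expected total reward that can be guaranteed against this adversary.

\para{Previous results.}
The main theorem of~\cite{CD24} states that comparing the value of a Markov chain with a threshold is inter-reducible with the Positivity problem for linear recurrence sequences, whose decidability is open~\cite{OW14}. For MDPs this gives Positivity-hardness and leaves decidability undetermined. The same paper approximates the value up to an additive error $\epsilon$, in exponential time for Markov chains and in exponential space for MDPs. It asks for the exact complexity of approximation, whether polynomial time is possible, and whether any lower bound holds.

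\para{Our results.}
We settle the exact problem for MDPs and the approximation problem for both models (Table~\ref{tab}).
\begin{itemize}
\item The exact value problem for MDPs is undecidable (Theorem~\ref{thm:undec}). This holds for every fixed $T>0$ and for one fixed MDP in which only the weights vary. This MDP has a single vertex with a choice, between two actions. Without such a vertex we are back to Markov chains and the Positivity problem.
\item The approximation problem, in its usual decision form with a gap, is NP-complete for Markov chains (Theorem~\ref{thm:np}) and PSPACE-complete for MDPs (Theorem~\ref{thm:pspace}).
\item The value of an MDP can be approximated in time polynomial in the input length and in $WT/\epsilon$, where $W$ is the largest absolute weight (Theorem~\ref{thm:poly}). No assumption is made on periods or mixing times. Our lower bounds show that neither $T$ nor $W/\epsilon$ can be replaced by its logarithm, unless $\mathrm{P}=\mathrm{NP}$.
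\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Markov chains & MDPs\\
\midrule
Exact value, \cite{CD24} & equivalent to Positivity & Positivity-hard\\
Exact value, this paper & (unchanged) & undecidable\\
\midrule
Approximation, \cite{CD24} & exponential time & exponential space\\
Approximation, this paper & NP-complete & PSPACE-complete\\
\quad $T=1$ & NP-complete & PSPACE-complete\\
\quad $W\le 1$ and $\epsilon=1$ & NP-complete & PSPACE-complete\\
\quad $WT/\epsilon$ polynomially bounded & polynomial time & polynomial time\\
\bottomrule
\end{tabular}
\caption{Summary of the results. All numbers are encoded in binary.}\label{tab}
\end{table}

\para{Comparison with related work.}
Our undecidability proof goes through loops whose body is a conjunction of linear inequalities over the reals. Karimov, Ouaknine and Worrell~\cite{KOW26} recently proved that termination of such loops from \emph{all} states is decidable. With an initial condition the problem is Positivity-hard, and over the integers it is undecidable if one irrational coefficient is allowed~\cite{BGM12}. We show that with an initial condition it is undecidable over the reals, with rational coefficients (Lemma~\ref{lem:loop}).

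A second consequence concerns MDPs viewed as transformers of distributions. Keeping the distribution inside a polytope is a decidable problem if the initial distribution can be chosen~\cite{AGV18}. For a given initial distribution it was known to be Positivity-hard (see~\cite{ACMZ23}), and we show that it is undecidable (Corollary~\ref{cor:safety}).

The simulation of machines by piecewise-linear maps is classical~\cite{SS95}. It was used for value iteration in MDPs in~\cite{BKNPS19}, and L\"ofberg~\cite{Lof26} realizes such maps by model predictive controllers, which solve an optimization problem at each step. In our setting the runs of a loop form a \emph{convex} set, and no optimizer is available to select the intended one. We select it by letting the loop also guess a dual solution of an infinite linear program.

From~\cite{CD19,CD24} we take the geometric description of the value, the use of telescoping weights, and the idea of switching to a mean-payoff optimal strategy after a long prefix. The encoding of assignments by residues modulo primes is due to Stockmeyer and Meyer~\cite{SM73}; see~\cite{BP02} for linear recurrences. Time serves as memory in the PSPACE-hardness proofs for one-letter alternating automata~\cite{JS07} and for synchronization in MDPs~\cite{DMS14}. Those are qualitative problems, whereas we need an inverse-polynomial gap, which we obtain from interactive proofs~\cite{Sha92,CFLS97}. Replacing a deadline by a sum of memoryless delays is an idea from option pricing~\cite{Car98}.

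\section{Preliminaries}

\subsection{Definitions}

An \emph{MDP} $\M=\langle V,A,P,\mu,w\rangle$ has finite sets $V$ of vertices and $A$ of actions, a distribution $P(v,a)$ over $V$ for each vertex $v$ and action $a$, an initial distribution $\mu$, and weights $w:V\to\rat$. All numbers are rationals in binary, and $W=\max_v|w(v)|$. A \emph{Markov chain} is an MDP with one action.

A \emph{strategy} $\sigma$ maps each finite path to a distribution over actions. It induces a random play $v_0a_0v_1a_1\dots$ and the \emph{utilities} $u_t=u^\sigma_t=\E^\sigma\sum_{i=0}^t w(v_i)$. Note that $|u_{t+1}-u_t|\le W$. A strategy is \emph{Markov} if it depends only on the time and the current vertex. Suppose that actions are chosen in any manner that may use the past and private randomness. Then the Markov strategy that plays $a$ in $v$ at time $t$ with probability $\P(a_t=a\mid v_t=v)$ gives the same law of $(v_t,a_t)$ for all $t$, hence the same utilities~\cite[Section~5.5]{Put94}.

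Let $T>0$ be rational (the case $T=0$ is trivial). For $H\in\nat\cup\{\infty\}$ with $H>T$, let
\[
\val_H(u,T)=\inf_\delta\sum_t\delta(t)\,u_t,\qquad \val_H(\M,T)=\sup_\sigma\val_H(u^\sigma,T),
\]
where $\delta$ ranges over the distributions on $\{t\in\nat\mid t\le H\}$ with mean $T$. The \emph{value} is $\val=\val_\infty$.

\medskip\noindent{\bf Exact value problem.} Given $\M$, $T$ and a rational $\theta$, decide whether $\val(\M,T)<\theta$.

\medskip\noindent{\bf Approximation problem.} Given $\M$, $T$, $\theta$ and $\epsilon>0$, with the promise that $|\val(\M,T)-\theta|\ge\epsilon$, decide whether $\val(\M,T)<\theta$.

\medskip
As usual, the promise problem belongs to a complexity class if some language in the class agrees with it on all inputs that satisfy the promise. It is equivalent, by binary search, to computing the value up to a given additive error.

\subsection{Geometric interpretation and finite horizon}

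The first lemma is the geometric interpretation of~\cite{CD19}, with a bound on the slope.

\begin{lem}\label{lem:geom}
Let $|u_{t+1}-u_t|\le W$ for all $t$. Then
\begin{equation}\label{eq:two}
\val_H(u,T)=\inf_{t_1\le T<t_2\le H}\ u_{t_1}+\frac{T-t_1}{t_2-t_1}(u_{t_2}-u_{t_1}).
\end{equation}
If real numbers $\theta,\lambda$ satisfy
\begin{equation}\label{eq:line}
u_t\ge\theta+\lambda(t-T)\quad\text{for all }t\le H,
\end{equation}
then $\val_H(u,T)\ge\theta$. Conversely, \eqref{eq:line} holds for $\theta=\val_H(u,T)$ and some $\lambda\in[-W,W]$.
\end{lem}

\begin{proof}
Taking expectations in~\eqref{eq:line} gives $\val_H(u,T)\ge\theta$. Now let $\theta$ be the right-hand side of~\eqref{eq:two}. It is an infimum over distributions with at most two atoms, so $\val_H(u,T)\le\theta$. For $t_1<T<t_2$ we have $\frac{\theta-u_{t_1}}{T-t_1}\le\frac{u_{t_2}-\theta}{t_2-T}$, and $u_T\ge\theta$ if $T$ is an integer. Hence \eqref{eq:line} holds with $\lambda=\max_{t_1<T}\frac{\theta-u_{t_1}}{T-t_1}$, which also proves~\eqref{eq:two}. Finally $u_0-WT\le\theta\le u_{t_1}+W(T-t_1)$ for all $t_1<T$, so $|\lambda|\le W$.
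\end{proof}

\begin{lem}\label{lem:horizon}
Given $\M$, $T$ and $\epsilon>0$, we can compute in polynomial time an integer $H>T$, in binary, such that $\val(\M,T)\le\val_H(\M,T)\le\val(\M,T)+\epsilon$.
\end{lem}

\begin{proof}
The first inequality is clear. By standard facts on mean payoff (Appendix~\ref{app}), there are a vector $g$, a memoryless strategy $\sigma^*$, and a bound $B\ge1$ computable in polynomial time such that
\begin{equation}\label{eq:bias}
\E^\sigma_v\sum_{i=1}^k w(v_i)\le k\,g(v)+B,\qquad \E^{\sigma^*}_v\sum_{i=1}^k w(v_i)\ge k\,g(v)-B
\end{equation}
for all $k$, all starting vertices $v$ and all strategies $\sigma$. Let $\eta=\epsilon/T$ and $K=\lceil B/\eta\rceil$. Choose $H>T$ with $\eta(H-K)\ge 2W(K+T)+B$.

Consider a strategy $\sigma$ with utilities $u$. Let $\theta=\val_H(u,T)$, take $\lambda\in[-W,W]$ satisfying~\eqref{eq:line}, and let $\gamma=\E^\sigma g(v_K)$. By \eqref{eq:line} and~\eqref{eq:bias} we have $\theta+\lambda(H-T)\le u_H\le u_K+(H-K)\gamma+B$. Since $u_K\le u_0+WK$ and $\theta\ge u_0-WT$, this gives
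\[
(H-K)(\lambda-\gamma)\le u_K-\theta-\lambda(K-T)+B\le 2W(K+T)+B,
\]
and so $\gamma\ge\lambda-\eta$. Let $u^*$ be the utilities of the strategy that follows $\sigma$ for $K$ steps and then follows $\sigma^*$. For $t\ge K$, using $B\le\eta K$,
\[
u^*_t\ge u_K+(t-K)(\lambda-\eta)-B\ge\theta+\lambda(t-T)-\eta t .
\]
The last expression is also a lower bound for $u^*_t=u_t$ when $t<K$. Taking expectations, we get $\val(u^*,T)\ge\theta-\eta T=\theta-\epsilon$.
\end{proof}

\subsection{Safe strategies}\label{sec:safe}

All our lower bounds have the same form. Call an MDP \emph{pinned} if $u_0=0$ and the utilities are bounded from above, uniformly over times and strategies. Call a strategy \emph{safe} if $u_t\ge0$ for all~$t$.

\begin{lem}\label{lem:safe}
Let $\M$ be pinned and $T>0$.
\begin{enumerate}
\item If $\gamma>0$ and every strategy has $u_t\le-\gamma$ for some $t\le N$, then $\val(\M,T)\le-\gamma\min(1,T/N)$.
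\item If some strategy is safe then $\val(\M,T)=0$. Otherwise $\val(\M,T)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t\le T$, take $t_1=t$ and $t_2\to\infty$ in~\eqref{eq:two} to get $\val(u,T)\le u_t$. If $t>T$, take $t_1=0$ and $t_2=t$ to get $\val(u,T)\le u_tT/t$. This proves the first item, and the case $t=0$ shows that $\val(\M,T)\le0$. A safe strategy guarantees~$0$.

Suppose that no strategy is safe. The Markov strategies form a compact space on which each $u_t$ is continuous. The open sets $\{\sigma\mid u^\sigma_t<-1/N\text{ for some }t\le N\}$ increase with $N$ and cover this space. So one of them is the whole space, and the first item applies.
\end{proof}

\begin{lem}\label{lem:transfer}
Consider inputs consisting of a pinned MDP with $W\le1$, an integer $N\ge1$ in binary and an integer $k\ge1$ in unary. The problem of distinguishing
\begin{quote}
{\rm(S)} some strategy is safe,\qquad {\rm(U)} every strategy has $u_t\le-1/k$ for some $t\le N$,
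\end{quote}
reduces in polynomial time to the approximation problem with $W\le1$ and $T=1$, and also to the approximation problem with $W\le1$ and $\epsilon=1$. Both reductions map Markov chains to Markov chains, and case {\rm(U)} to positive instances.
\end{lem}

\begin{proof}
For $T=1$ the value is $0$ in case (S) and at most $-1/(kN)$ in case (U). Take $\epsilon=-\theta=1/(2kN)$.

For the second reduction, replace each vertex $v$ by a path of $2k$ vertices of weight $w(v)$, the last of which has the transitions of $v$. The new utility at time $2k(t+1)-1$ is $2k\,u_t$. It is affine between consecutive such times, and zero before the first one. So the new MDP is pinned, and for $T=2k(N+1)$ its value is $0$ in case (S) and at most $-2$ in case (U). Take $\epsilon=-\theta=1$.
\end{proof}

It is convenient to put weights on transitions, with $u_0=0$. This is simulated in polynomial time by recording the last transition in the current vertex. A \emph{potential} is a function $z:V\to\rat$ that vanishes on the support of $\mu$. If each transition from $v$ to $v'$ has weight $z(v')-z(v)$, then $u_t=\E\,z(v_t)$, and the MDP is pinned.

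\section{Markov Chains}

\begin{thm}\label{thm:np}
The approximation problem for Markov chains is NP-complete. It is NP-hard already for $W\le1$ and $T=1$, and for $W\le1$ and $\epsilon=1$.
\end{thm}

\subsection{Hardness of the approximation problem}

Let $\varphi$ be a 3-CNF formula with $m$ clauses over $X_1,\dots,X_n$. Let $p_1,\dots,p_n$ be the first $n$ primes and $N$ their product. A time $t$ encodes the assignment in which $X_i$ is true if and only if $p_i$ divides~$t$. Every assignment is encoded by some $t\in\{1,\dots,N\}$.

For each clause, build a deterministic cycle whose length is the product of the primes of its variables. The position on this cycle determines whether the clause is satisfied. Give potential $1-\frac1{2m}$ to the positions that falsify the clause and $-\frac1{2m}$ to the others. A new initial vertex moves to position $1$ of a uniformly chosen cycle. For $t\ge1$,
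\[
u_t=\frac1m\Big(\#\{\text{clauses falsified at time }t\}-\frac12\Big).
\]
If $\varphi$ is unsatisfiable then $u_t\ge0$ for all $t$. Otherwise $u_t=-\frac1{2m}$ for some $t\le N$. Lemma~\ref{lem:transfer} gives the lower bounds of Theorem~\ref{thm:np}.

\subsection{Approximation of the optimal value}

Take $H$ from Lemma~\ref{lem:horizon} for the error $\epsilon/3$. We guess $t_1\le T<t_2\le H$, compute $u_{t_1}$ and $u_{t_2}$ up to $\epsilon/3$, and accept if the resulting estimate of the expression in~\eqref{eq:two} is below $\theta$. The least estimate is within $2\epsilon/3$ of the value, so the answer is correct under the promise.

It remains to approximate $u_t$ for $t\le H$ in polynomial time. If $M$ is the transition matrix and $\mu,w$ are row vectors, then
\[
\begin{pmatrix}M&w^\tr\\0&1\end{pmatrix}^{t+1}=\begin{pmatrix}M^{t+1}&\sum_{i=0}^tM^iw^\tr\\0&1\end{pmatrix},\qquad u_t=\mu\sum_{i=0}^tM^iw^\tr .
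\]
All these powers have maximum absolute row sum at most $G=1+(H+1)W$. Use repeated squaring, rounding entries to multiples of $\zeta=2^{-k}$. If two factors have error at most $e\le1$ in this norm, their rounded product has error at most $(2G+1)e+(|V|+1)\zeta$. There are $O(\log H)$ products, so the final error is at most $(2G+2)^{O(\log H)}(|V|+1)\zeta$. A polynomial $k$ therefore suffices, which completes the proof of Theorem~\ref{thm:np}.

\section{Markov Decision Processes}

\subsection{Undecidability of the exact value problem}

\begin{thm}\label{thm:undec}
For every fixed rational $T>0$, the exact value problem for MDPs is undecidable, and in fact complete for the recursively enumerable sets. This holds for $\theta=0$ and for fixed $V,A,P,\mu$, so that the weights are the only input. Moreover, one vertex has two actions, each with a single successor, and all other vertices have a single successor.
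\end{thm}

A \emph{linear loop} of dimension $d$ is given by finitely many \emph{initial constraints} $\ell(\xi)\ge0$ and \emph{step constraints} $\ell(\xi,\xi')\ge0$, where the functions $\ell$ are affine with rational coefficients. A \emph{run} is an infinite sequence $\xi_0,\xi_1,\dots$ in $[0,1]^d$ such that $\xi_0$ satisfies the initial constraints and every pair $(\xi_s,\xi_{s+1})$ satisfies the step constraints. We first reduce the halting problem to linear loops, and then reduce linear loops to the exact value problem.

\subsubsection{Reduction of the halting problem to linear loops}

\begin{lem}\label{lem:loop}
The halting problem reduces to the problem of deciding that a linear loop has no run. The loops in the reduction have a fixed dimension and a fixed number of constraints.
\end{lem}

\begin{proof}
Write $x^+$ for the componentwise maximum of $x$ and $0$.

\para{Counter machines.}
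Fix a two-counter machine whose halting problem, with the initial counter values as input, is complete for the recursively enumerable sets~\cite{Min67}. An instruction $j$ increments a counter, or tests a counter $c_{i(j)}$ for zero and decrements it if it is positive, or is the halting instruction, which jumps to itself.

Encode a configuration by a vector with the following coordinates: the counters $c_1,c_2$; for each instruction $j$, a bit $q_j$ that equals $1$ if $j$ is the current instruction; and for each test $j$, the bit $o_j=(q_j-c_{i(j)})^+$. The test $j$ takes its zero branch if $o_j=1$ and its other branch if $q_j-o_j=1$. Hence the next values $q'_j$ and $c'_i$ are linear functions of the current vector, and they are nonnegative. The next value $o'_j=(q'_j-c'_{i(j)})^+$ is the positive part of a linear function of the current vector. So there is a fixed $n\times n$ matrix $C$ such that the computation is encoded by
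\[
\bar x_{s+1}=(C\bar x_s)^+ .
\]
If $h$ is the coordinate of the halting instruction, the machine runs forever if and only if $\bar x_s(h)=0$ for all $s\ge1$. This condition is unaffected by multiplying $C$ and $\bar x_0$ by positive constants. We may thus assume that $\|\bar x_0\|_1\le1$ and that each column of $C$ has $\ell_1$-norm at most $\frac13$. Then $\|\bar x_s\|_1\le3^{-s}$ and $\|C^\tr y\|_\infty\le\frac13\|y\|_\infty$ for all $y$.

\para{Reduction.}
The loop has variables $x,y\in[0,1]^n$ and $r\in[0,1]$. Its initial constraints are
\[
x_0=\bar x_0,\qquad r_0=y_0^\tr C\bar x_0 .
\]
They are affine because $\bar x_0$ is a constant. Its step constraints are
\[
x_{s+1}\ge Cx_s,\qquad y_s\le\tfrac12\one+C^\tr y_{s+1},\qquad r_{s+1}=r_s-\tfrac12\one^\tr x_{s+1},\qquad x_{s+1}(h)=0 .
\]
Intuitively, $x$ is a feasible solution of the linear program that minimizes $\frac12\sum_{s\ge1}\one^\tr x_s$ subject to $x_{s+1}\ge(Cx_s)^+$. The sequence $y$ is a dual solution, and the budget $r$ forces the duality gap to vanish.

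\para{Correctness of the reduction.}
Let $f_s=\frac12\one+C^\tr y_{s+1}$. All its entries lie in $[\frac16,\frac56]$. Define
\[
e_s=y_s^\tr(x_{s+1}-Cx_s)+(f_s-y_s)^\tr x_{s+1},\qquad \Gamma_s=r_s-y_s^\tr Cx_s .
\]
Expanding gives $e_s=\frac12\one^\tr x_{s+1}+y_{s+1}^\tr Cx_{s+1}-y_s^\tr Cx_s$. So the third step constraint implies
\begin{equation}\label{eq:gap}
\Gamma_{s+1}=\Gamma_s-e_s .
\end{equation}

Suppose that the loop has a run. Then $\Gamma_0=0$, and each $e_s$ is a sum of products of nonnegative numbers. Since $r_s\ge0$ for all $s$, the series $\sum_s\one^\tr x_s$ converges. Thus $x_s\to0$ and $\liminf_s\Gamma_s\ge0$. By~\eqref{eq:gap}, every $e_s$ is zero, and hence each of these products is zero.

Consider a coordinate $i$. If $y_s(i)>0$ then $x_{s+1}(i)=(Cx_s)(i)$. If $y_s(i)=0$ then $f_s(i)-y_s(i)>0$, so $x_{s+1}(i)=0$. As $x_{s+1}\ge(Cx_s)^+$, in both cases $x_{s+1}(i)=(Cx_s)^+(i)$. By induction $x_s=\bar x_s$ for all $s$. The last step constraint then shows that the machine runs forever.

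Conversely, suppose that the machine runs forever, and let $x_s=\bar x_s$. Let $D_s$ be the diagonal $0/1$ matrix that selects the coordinates where $C\bar x_s$ is positive. The map
\[
(y_s)_{s\in\nat}\ \mapsto\ \big(D_s(\tfrac12\one+C^\tr y_{s+1})\big)_{s\in\nat}
\]
sends $([0,1]^n)^\nat$ to itself and is a contraction for the supremum norm. Let $y$ be its fixed point, and let $r_s=\frac12\sum_{t>s}\one^\tr\bar x_t\in[0,1]$. All step constraints hold. On the coordinates selected by $D_s$ we have $x_{s+1}=Cx_s$ and $y_s=f_s$. On the other coordinates we have $x_{s+1}=0$ and $y_s=0$. Hence $e_s=0$, and $\Gamma_s$ is constant by~\eqref{eq:gap}. Since $\Gamma_s\to0$, we get $\Gamma_0=0$, which is the remaining initial constraint.
\end{proof}

\subsubsection{Reduction of linear loops to the exact value problem}

\begin{lem}\label{lem:ring}
Given a linear loop, we can construct a pinned MDP that has a safe strategy if and only if the loop has a run. The MDP has the shape described in Theorem~\ref{thm:undec}, and only its weights depend on more than the dimension and the number of constraints.
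\end{lem}

\begin{proof}
Number the constraints $k=0,\dots,m-1$ and write them as
\[
\ell_k(\xi,\xi')=\gamma_k+\sum_{i=1}^d\alpha_{k,i}\,\xi(i)+\sum_{i=1}^d\alpha'_{k,i}\,\xi'(i)\ \ge 0,
\]
where an initial constraint is regarded as a function of $\xi'$ alone. The initial constraints are \emph{active} in round $0$, and the step constraints are active in all rounds $s\ge1$. With $\xi_{-1}=0$, a run is a sequence such that $\ell_k(\xi_{s-1},\xi_s)\ge0$ whenever $k$ is active in round~$s$.

\para{Reduction.}
Let $L=(m+2)d$ and $D=2d+1$. The MDP consists of a ring and a clock.
\begin{itemize}
\item The \emph{ring} has a vertex $c$ and vertices $(j,b)$ for positions $1\le j<2L$ and tracks $b\in\{0,1\}$. In $c$, action $b$ leads to $(1,b)$. The successor of $(j,b)$ is $(j+1,b)$, except that $(2L-1,b)$ returns to~$c$.
\item The \emph{clock} is a path $q_0,\dots,q_{3L}$ with an edge from $q_{3L}$ back to $q_{2L+1}$.
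\end{itemize}
The initial distribution is uniform over the $D$ vertices $q_0$, $(i,0)$ and $(L+i,0)$, for $1\le i\le d$.

We define a potential $z$. For $0\le k<m$ and $1\le i\le d$, let
\[
z(kd+i,1)=D\alpha'_{k,i},\qquad z(L+kd+i,1)=D\alpha_{k,i},
\]
and let $z=0$ on the rest of the ring. Let $Z$ be the maximum of $|z|$ on the ring, and let $t(s,k)=(s+1)L+kd$. Define $\beta_0=0$. Define $\beta_t=\gamma_k$ if $t=t(s,k)$ and $k$ is active in round $s$, and $\beta_t=Z$ for all other $t$. Then $\beta_{t+L}=\beta_t$ for $t\ge2L$. Let $z(q_t)=D\beta_t$, so that the clock contributes $\beta_t$ to $\E\,z(v_t)$ for every $t\in\nat$.

All predecessors of a given vertex have the same potential. So the weight $z(v')-z(v)$ of a transition can be placed on its target $v'$, without changing the graph. The initial vertices get weight $0$, and $u_t=\E\,z(v_t)$.

\para{Correctness of the reduction.}
The ring carries $2d$ packets of probability mass $1/D$, which always occupy different positions. A packet is in $c$ exactly at the times $(s+1)L-i$, for $s\ge0$ and $1\le i\le d$. Given a strategy, let $\xi_s(i)$ be the probability that it plays action $1$ at this time, conditioned on being in $c$. Every sequence in $[0,1]^d$ arises in this way from a Markov strategy.

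At time $t(s,k)$, for each $i$, there is a packet at position $kd+i$ with a fraction $\xi_s(i)$ on track~$1$, and a packet at position $L+kd+i$ with a fraction $\xi_{s-1}(i)$ on track~$1$. These are all the packets. Therefore
\[
u_{t(s,k)}=\ell_k(\xi_{s-1},\xi_s)\qquad\text{whenever $k$ is active in round $s$.}
\]
At any other time $t\ge1$, the ring contributes at least $-Z$ and the clock contributes $Z$. So the strategy is safe if and only if $\xi$ is a run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By Lemmas~\ref{lem:loop}, \ref{lem:ring} and~\ref{lem:safe}, the machine halts if and only if $\val(\M,T)<0$. The positive instances are recursively enumerable because the value can be computed to any precision (Theorem~\ref{thm:poly} below).
\end{proof}

In Lemma~\ref{lem:ring}, a strategy is safe if and only if all distributions of $v_t$ lie in the half-space $\{\nu\mid\sum_v\nu(v)z(v)\ge0\}$. This settles the initialized safety problem of~\cite{AGV18,ACMZ23}.

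\begin{cor}\label{cor:safety}
Given an MDP, an initial distribution and a closed rational half-space, it is undecidable whether some strategy keeps the distribution of the current vertex in the half-space at all times.
\end{cor}

\begin{rem}
For weighted graphs, where a plan is a single path, the value is computable in polynomial time~\cite{CD19}. If plans may be randomized, the exact problem becomes undecidable. Indeed, only the initial distribution is random in Lemma~\ref{lem:ring}. Replace it by a new initial vertex with a choice among $D$ paths of $D$ vertices, one leading to each old initial vertex. Give the $t$-th vertex of the $j$-th path potential $1-1/D$ if $t=j$, and $-1/D$ otherwise. A safe strategy must then choose each path with probability exactly $1/D$.
\end{rem}

\subsection{Complexity of the approximation problem}

\begin{thm}\label{thm:pspace}
The approximation problem for MDPs is PSPACE-complete. It is PSPACE-hard already for $W\le1$ and $T=1$, and for $W\le1$ and $\epsilon=1$.
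\end{thm}

\subsubsection{Upper bound}

Take $H$ from Lemma~\ref{lem:horizon} for the error $\epsilon/3$, and let $\zeta=2^{-k}$. A nondeterministic procedure guesses a slope $\lambda\in[-W,W]$ that is a multiple of $\zeta$. It then guesses a Markov strategy for $H$ steps, one step at a time, with probabilities that are multiples of $\zeta$. It stores only $\lambda$, the time $t$, an estimate $\tilde\mu_t$ of the distribution of $v_t$ with entries rounded down to multiples of $\zeta$, and $\tilde u_t=\sum_{i\le t}\tilde\mu_iw^\tr$. It accepts if $\tilde u_t\ge\theta+\lambda(t-T)$ for all $t\le H$.

Every distribution over actions is within $\ell_1$-distance $2|A|\zeta$ of one that can be guessed, and stochastic matrices do not increase $\ell_1$-distances. So each step adds at most $(|V|+2|A|)\zeta$ to the error of $\tilde\mu_t$. This holds with respect to the guessed strategy, and with respect to any Markov strategy of which it is a rounding. Including the rounding of the slope, the error in each tested inequality is at most
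\[
\big(W(H+1)^2(|V|+2|A|)+H\big)\,\zeta,
\]
which is at most $\epsilon/3$ for a polynomial $k$.

By Lemma~\ref{lem:geom}, the procedure can accept if $\val_H(\M,T)>\theta+\epsilon/3$, and cannot accept if $\val_H(\M,T)<\theta-\epsilon/3$. Under the promise, it can accept exactly on the negative instances. It uses polynomial space, and Savitch's theorem gives the upper bound.

\subsubsection{Lower bound}

We start from the following game. A CNF formula $\varphi$ has $m$ clauses over $X_1,\dots,X_n$, and each variable is marked as \emph{controlled} or \emph{random}. The variables are set in the order $X_n,\dots,X_1$: the controlled ones by a player who sees the earlier values, and the random ones by fair coins. It is PSPACE-hard to distinguish the case where the player can satisfy $\varphi$ with probability~$1$ from the case where no player satisfies it with probability more than $\frac12$. This follows by applying the Cook--Levin theorem to the verifier in Shamir's protocol, which has public coins and perfect completeness~\cite{Sha92}; see also~\cite{CFLS97}.

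An MDP of polynomial size cannot store the assignment in its vertices. We store it in the current time, using one time scale for each variable. Let
\[
\beta=\frac1{32n^2m},\qquad\kappa=\frac\beta{2n},\qquad R=32n .
\]
Let $p_1<\dots<p_{n+1}$ be the first $n+1$ primes above $32(n+1/\kappa)$. They are polynomially bounded. Let $\Pi_i=p_1\cdots p_i$, with $\Pi_0=1$, and let $N=\Pi_{n+1}$.

\para{Reading a bit from the time.}
Write $\dist{x}$ for the distance from $x$ to the nearest integer. For $j\le i\le n$, let $c_{ij}$ be the inverse of $\Pi_i/p_j$ modulo $p_j$. By the Chinese remainder theorem, $t/\Pi_i\equiv\sum_{j\le i}c_{ij}(t\bmod p_j)/p_j\pmod 1$. Define
\[
f_{ij}(r)=\lfloor R\,c_{ij}\,r/p_j\rfloor,\qquad S_i(t)=\sum_{j\le i}f_{ij}(t\bmod p_j)\ \bmod R .
\]
Then $\dist{S_i(t)/R-t/\Pi_i}\le n/R=\frac1{32}$. We say that the time $t$ \emph{shows} the bit $b$ at level $i$ if $\dist{S_i(t)/R-b/2}\le\frac18$. The triangle inequality gives two facts.
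\begin{itemize}
\item[(a)] If $\dist{t/\Pi_i-b/2}\le\frac3{32}$, then $t$ shows $b$ at level $i$.
\item[(b)] If $t$ shows $b$ at level $i$ and $|t'-t|\le\Pi_i/16$, then $t'$ does not show $1-b$ at level $i$.
\end{itemize}

The gadget $\Test(i,b)$ runs in steps $j=1,\dots,i$. Its vertices record $j$ and a sum $S\in\Z_R$, which is initially~$0$. In step $j$ the strategy announces some $r\in\{0,\dots,p_j-1\}$. With probability $\frac1{2n}$ the announcement is \emph{audited}: the play moves to position $r+j$ of a deterministic cycle $\Z_{p_j}$ and stays on this cycle forever. Otherwise $f_{ij}(r)$ is added to $S$. After step $i$, a play that was not audited moves to an accepting sink if $\dist{S/R-b/2}\le\frac18$, and to a rejecting sink if not. Let $F$ consist of the accepting sink and the positions $0$ of the audit cycles.

\begin{lem}\label{lem:test}
Suppose that $\Test(i,b)$ is entered at time $t$. If $t$ shows $b$ at level $i$ and $t+n\le N$, then some strategy ensures that the play is in $F$ at all positive multiples of $N$. If $t$ does not show $b$ at level $i$, then every strategy has $v_N\notin F$ with probability at least $\frac1{4n}$.
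\end{lem}

\begin{proof}
After an audit in step $j$, the position at any time $t'\ge t+j$ is $r+t'-t$ modulo $p_j$. If $N$ divides $t'$, this is $0$ exactly when $r=t\bmod p_j$. So announcing the true residues proves the first claim.

For the second claim it suffices to consider pure strategies. Consider the announcements made as long as there is no audit. Each step, and also the end of the gadget, is reached with probability at least $(1-\frac1{2n})^n\ge\frac12$. If all announcements are true, the play reaches the rejecting sink with probability at least $\frac12$. Otherwise a false announcement is audited with probability at least $\frac1{4n}$. In both events $v_N\notin F$, also if time $N$ comes before the play leaves the steps of the gadget.
\end{proof}

\para{Reduction.}
The \emph{game part} of the MDP has vertices $s_n,\dots,s_0$, waiting vertices $(i,b)$, one vertex for each clause, and the test gadgets.
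\begin{itemize}
\item In $s_i$ with $i\ge1$, a bit $b_i$ is chosen, by an action if $X_i$ is controlled and by a fair coin if not. The play moves to $(i,b_i)$.
\item In $(i,b)$ the strategy can \emph{wait}, which is a self-loop of cost $\kappa/\Pi_i$, or \emph{commit}. A commit is \emph{inspected} with probability $\frac1{2n}$, in which case it leads to $\Test(i,b)$. Otherwise it leads to $s_{i-1}$.
\item From $s_0$ the play moves to a uniformly random clause. The strategy then picks a literal ``$X_i=b$'' of this clause, which leads to $\Test(i,b)$.
\end{itemize}
The \emph{clock part} consists of further deterministic cycles $\Z_{p_1},\dots,\Z_{p_{n+1}}$. The initial vertex moves to $s_n$ with probability $\frac12$, and to position $1$ of each clock cycle with probability $\frac1{2(n+1)}$.

The potential is $\frac34\beta$ on $F$ and $\frac34\beta-1$ on the rest of the game part. It is $2(n+1)$ on the nonzero positions of the clock cycles, and $0$ elsewhere. The weight of a transition is its difference of potentials minus its cost. This MDP is pinned and can be built in polynomial time.

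For a play in the game part, define the \emph{loss} $\Lambda_t$ as the cost paid up to time $t$, plus $1$ if $v_t\notin F$. With expectations conditioned on entering the game part, for $t\ge1$ we have
\begin{equation}\label{eq:loss}
u_t=\tfrac12\big(\tfrac34\beta-\E\,\Lambda_t\big)+\#\{j\le n+1\mid p_j\text{ does not divide }t\}.
\end{equation}

\para{Correctness of the reduction.}
Let $\omega_i$ be the number of waiting steps at level $i$, and let $t_i$ be the time just after the commit at level $i$. Let $t_0=t_1+2$ be the time at which the test of a literal starts. If $\omega_j\le\Pi_j/\kappa$ for all $j$, then for $1\le i\le n$,
\begin{equation}\label{eq:drift}
t_0-t_i=2i+\sum_{j<i}\omega_j\le\Big(2n+\frac2\kappa\Big)\Pi_{i-1}\le\frac{\Pi_i}{16}.
\end{equation}

Suppose first that the player can satisfy $\varphi$ with probability $1$. The strategy chooses the bits as the player does. At level $i$ it waits $\omega_i<\Pi_i$ steps, so that $t_i\equiv\lfloor b_i\Pi_i/2\rfloor\pmod{\Pi_i}$. At the end it picks a true literal. We have $\dist{t_i/\Pi_i-b_i/2}\le\frac1{32}$. By (a) and~\eqref{eq:drift}, both $t_i$ and $t_0$ show $b_i$ at level~$i$. Every test ends by time $3n+3+2\Pi_n\le N$, and the total cost is at most $n\kappa=\beta/2$. By Lemma~\ref{lem:test}, the strategy can ensure $\Lambda_t\le\beta/2$ at all positive multiples $t$ of $N$, where \eqref{eq:loss} then gives $u_t\ge\beta/8$. At all other times $t\ge1$ we have $\Lambda_t\le2$, and the last term of~\eqref{eq:loss} is at least~$1$. So the strategy is safe.

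Suppose now that no player satisfies $\varphi$ with probability more than $\frac12$. We claim that $\E\,\Lambda_N\ge\beta$ for every strategy. Over $N$ steps, every strategy is a mixture of pure ones, so we fix a pure strategy. Each outcome $\rho$ of the random variables of $\varphi$ determines a \emph{main play}, namely the play up to $s_0$ in which no commit is inspected. The main plays define a player for $\varphi$, who continues arbitrarily if the strategy waits forever. Hence for at least half of the outcomes $\rho$, the main play waits forever or its bits falsify some clause. Condition on such a $\rho$. There are three cases.
\begin{enumerate}
\item The main play has $\omega_i>\Pi_i/\kappa$ for some $i$. It is followed with probability at least $\frac12$. In that event, at time $N$ the play is either still outside $F$ or has paid more than $1$, so $\Lambda_N\ge1$.
\item Case 1 does not hold, and some $t_i$ does not show $b_i$ at level $i$. This commit is reached and inspected with probability at least $\frac1{4n}$. By Lemma~\ref{lem:test}, $v_N\notin F$ with probability at least $\frac1{16n^2}$.
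\item Neither case holds. A falsified clause is reached with probability at least $\frac1{2m}$. Each of its literals has the form ``$X_i=1-b_i$'', and by (b) and~\eqref{eq:drift} the time $t_0$ does not show $1-b_i$ at level $i$. By Lemma~\ref{lem:test}, $v_N\notin F$ with probability at least $\frac1{8nm}$.
\end{enumerate}
In each case $\E[\Lambda_N\mid\rho]\ge\frac1{16n^2m}=2\beta$, which proves the claim. By~\eqref{eq:loss}, every strategy has $u_N\le-\beta/8$.

Finally, divide all weights by $2(n+1)$ to get $W\le1$. Lemma~\ref{lem:transfer} applies with $k=16(n+1)/\beta$, which is polynomially bounded. Since PSPACE is closed under complement, Theorem~\ref{thm:pspace} follows.

\begin{rem}
The reduction separates $\max_\sigma u_N\ge1/k$ from $\max_\sigma u_N\le-1/k$. After subdividing the vertices as in Lemma~\ref{lem:transfer}, it shows that the ordinary finite-horizon value of an MDP, with $W\le1$ and a horizon in binary, is PSPACE-hard to approximate within~$1$. Value iteration with rounding gives a matching upper bound. Deciding exactly whether an action is optimal is EXPTIME-complete~\cite{BKNPS19}.
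\end{rem}

\subsection{Approximation in pseudo-polynomial time}

The horizon $H$ of Lemma~\ref{lem:horizon} can be exponential even for constant $W$, $T$ and $\epsilon$, because the MDP may mix slowly. However, by Lemma~\ref{lem:geom} an error of $\eta Wt$ in the utility at each time $t$ changes the value by at most $\eta WT$. It is therefore enough to know the time up to a small relative error. A random clock with few states achieves this.

\para{A random clock.}
Let $0<\eta\le1$ be rational. Define
\[
t_0=0,\qquad m_j=1+\lfloor\eta^2t_j\rfloor,\qquad t_{j+1}=t_j+m_j,
\]
and let $J$ be least with $t_J\ge H$. Since $t_1=1$ and $t_{j+1}\ge(1+\eta^2)t_j$, we have $J=O(1+\eta^{-2}\log H)$. The clock starts in stage $0$. In each step it advances from stage $j<J$ to stage $j+1$ with probability $1/m_j$, independently of the MDP. Let $\tau_j$ be the time at which it enters stage $j$. This is a sum of independent geometric variables, so
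\begin{equation}\label{eq:clock}
\E\,\tau_j=t_j,\qquad \operatorname{Var}\tau_j=\sum_{i<j}m_i(m_i-1)\le\eta^2t_j^2,\qquad \E|\tau_j-t_j|\le\eta\,t_j .
\end{equation}

\para{The linear program.}
Consider a strategy that may observe the clock. For $j<J$, let $x_{j,v,a}$ be the expected number of steps in which the stage is $j$, the vertex is $v$ and the action is $a$. These numbers are nonnegative and satisfy, for all $j<J$ and $v'\in V$,
\begin{equation}\label{eq:flow}
\sum_a x_{j,v',a}=\sum_{v,a}P(v,a)(v')\Big(1-\frac1{m_j}\Big)x_{j,v,a}+
\begin{cases}\mu(v')&\text{if }j=0,\\[2pt] \displaystyle\sum_{v,a}P(v,a)(v')\,\frac{x_{j-1,v,a}}{m_{j-1}}&\text{if }j>0.\end{cases}
\end{equation}

Conversely, every nonnegative solution $x$ of~\eqref{eq:flow} comes from such a strategy. Play $a$ in vertex $v$ and stage $j$ with probability proportional to $x_{j,v,a}$, and play arbitrarily if these numbers all vanish or if $j=J$. Let $Q$ be the resulting substochastic matrix on the pairs $(v,j)$ with $j<J$, and let $y_0$ be the initial distribution on these pairs. Both $(\sum_ax_{j,v,a})_{v,j}$ and the vector of expected numbers of visits solve $y=y_0+yQ$. The solution is unique because $Q^k\to0$.

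Let $r(v,a)=\sum_{v'}P(v,a)(v')\,w(v')$. For $j\le J$, the quantity
\[
U_j:=\E\sum_{t=0}^{\tau_j}w(v_t)=u_0+\sum_{i<j}\sum_{v,a}r(v,a)\,x_{i,v,a}
\]
is affine in $x$. Let $\hat\theta$ be the optimum of the following linear program in $x,\lambda,\theta$:
\[
\text{maximize }\theta\quad\text{subject to}\quad x\ge0,\quad\eqref{eq:flow},\quad|\lambda|\le W,\quad U_j\ge\theta+\lambda(t_j-T)\ \text{ for }0\le j\le J .
\]

\begin{lem}\label{lem:lp}
We have $\val(\M,T)\le\hat\theta\le\val_H(\M,T)+3\eta WT$.
\end{lem}

\begin{proof}
Take a strategy of $\M$ with utilities $u$, and let $\theta=\val(u,T)$. Lemma~\ref{lem:geom} gives $\lambda\in[-W,W]$ with $u_t\ge\theta+\lambda(t-T)$ for all $t\in\nat$. If this strategy is played while ignoring the clock, then $U_j=\E\,u_{\tau_j}\ge\theta+\lambda(t_j-T)$. This proves the first inequality.

Conversely, take a feasible solution $x,\lambda,\theta$ and a strategy that realizes $x$. Its utilities $u$ are also those of a Markov strategy of $\M$, since the clock is a form of private randomness. On each play, the total rewards at times $\tau_j$ and $t_j$ differ by at most $W|\tau_j-t_j|$. So $u_{t_j}\ge U_j-\eta Wt_j$ by~\eqref{eq:clock}. For $t\le H$, let $j$ be largest with $t_j\le t$. Then $t-t_j\le\eta^2t_j$, and
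\[
u_t-\lambda(t-T)\ \ge\ u_{t_j}-\lambda(t_j-T)-2W(t-t_j)\ \ge\ \theta-3\eta Wt .
\]
Taking expectations over any stopping time with mean $T$ and support in $\{0,\dots,H\}$, we get $\val_H(u,T)\ge\theta-3\eta WT$.
\end{proof}

We may assume $W>0$. Take $H$ from Lemma~\ref{lem:horizon} for the error $\epsilon/2$, and let $\eta=1/\lceil6WT/\epsilon\rceil$. Then $\val(\M,T)\le\hat\theta\le\val(\M,T)+\epsilon$. The linear program has $O(|V||A|J)$ variables and constraints, and its coefficients have polynomial length. Since linear programs can be solved in polynomial time, we obtain our last result.

\begin{thm}\label{thm:poly}
The value of an MDP with expected stopping time $T$ can be computed up to an additive error $\epsilon$ in time polynomial in the length of the input and in $WT/\epsilon$.
\end{thm}

\section{Conclusion}

A single binary choice takes the exact value problem with expected stopping time from Positivity-equivalent to undecidable. Approximating the value is NP-complete for Markov chains and PSPACE-complete for MDPs. It takes polynomial time when both $T$ and $W/\epsilon$ are polynomially bounded, and it retains its full complexity when only one of them is.

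We have not decided the exact problem for Markov chains, which by~\cite{CD24} would amount to settling the Positivity problem. Our undecidability proof does not apply there, because the strategy is needed to guess the primal and dual solutions. It would also be interesting to find the least number of vertices for which the exact problem for MDPs is undecidable, and the complexity of approximation for MDPs with a fixed number of vertices.

\appendix
\section{Total reward and mean payoff}\label{app}

We prove~\eqref{eq:bias}, following the standard treatment of the multichain optimality equations~\cite[Chapters~9 and~10]{Put94}. Let $P_a$ be the transition matrix of action $a$, and let $r_a=P_aw^\tr$. By Blackwell's theorem, some pure memoryless strategy $\sigma^*$ is optimal for the discounted sum of the rewards $r_a$, for all discount factors $\alpha$ close to~$1$. Its discounted value has an expansion $\nu_\alpha=g/(1-\alpha)+h+o(1)$ as $\alpha\to1$.

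Substitute this in the Bellman inequalities $\nu_\alpha\ge r_a+\alpha P_a\nu_\alpha$, which are equalities for the actions chosen by $\sigma^*$. We get $g\ge P_ag$, and we get $g+h\ge r_a+P_ah$ at each vertex where $g$ and $P_ag$ agree. After adding a large multiple of $g$ to $h$, we have
\begin{equation}\label{eq:opt}
g\ge P_ag,\qquad g+h\ge r_a+P_ah\qquad\text{for all }a\in A,
\end{equation}
with equality in both at each vertex $v$ for the action $a=\sigma^*(v)$.

For this fixed $\sigma^*$, these conditions form a feasible rational linear system in $(g,h)$ of polynomial size. Such a system has a solution of polynomial size~\cite[Chapter~10]{Sch86}. Hence we can assume $2\|h\|_\infty\le B$, where $B$ is $2$ raised to a fixed polynomial in the size of $\M$.

For any strategy started in $v$, \eqref{eq:opt} gives $\E\,g(v_i)\le g(v)$ and
\[
\E\,w(v_{i+1})\le\E\,g(v_i)+\E\,h(v_i)-\E\,h(v_{i+1}).
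\]
Both are equalities under $\sigma^*$. Summing over $0\le i<k$ gives~\eqref{eq:bias}.

\end{document}
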